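\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\pp{\mathcal{P}}
\def\z{\mathcal{Z}}
\def\y{\mathcal{Y}}
\def\hh{\mathcal{H}}
\def\rr{\mathcal{R}}
\def\bm{\mathbf{m}}
\def\bp{\mathbf{p}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\rd{\mathrm{d}}
\def\ind{\mathbf{1}_}

\title{A short derivation of the hull process of the Brownian plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien and Le Gall proved that the boundary lengths of hulls in the Brownian plane form a time-reversed continuous-state branching process, and that hull volumes are sums of its squared jumps with independent weights. We give a short proof of this theorem and of the accompanying explicit formulas. The hull process of the Brownian map is read off the Brownian snake, near the extinction time of its exit measures, and scale invariance carries the result to the plane. No spine decomposition is needed, and no process is conditioned on its minimum or on its extinction time.
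\end{abstract}

\section{Introduction}

The Brownian plane $\pp$, introduced in \cite{Plane}, is the non-compact random metric space that one sees by zooming in on a typical point of the Brownian map. It is also the scaling limit of the uniform infinite planar quadrangulation. It has a root and a volume measure, which we denote by $|\cdot|$. Let $B_r$ be the closed ball of radius $r$ around the root. The \emph{hull} $B^\bullet_r$ is the union of $B_r$ and of the bounded components of $\pp\setminus B_r$. Curien and Le Gall \cite{Hull} determined how the boundary length and the volume of $B_r^\bullet$ evolve with $r$. The four statements below are theirs, with the same numbering, and our purpose is to prove them more simply.

The first one defines the boundary length.

\begin{proposition}\label{p:length}
For every $r>0$, the limit
\begin{equation}\label{e:length}
Z_r=\lim_{\ve\downarrow0}\ve^{-2}\,|B_{r+\ve}\setminus B^\bullet_r|
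\end{equation}
exists and belongs to $(0,\infty)$ almost surely.
\end{proposition}

In \cite{Hull} the limit is taken in probability. Next, let $X$ be the continuous-state branching process with branching mechanism $\psi(u)=\sqrt{8/3}\,u^{3/2}$. Let $(\wt X_t)_{t\le0}$ be the same process coming down from $+\infty$, with time shifted so that extinction occurs at time $0$ (see subsection \ref{s:csbp}).

\begin{proposition}\label{p:law}
{\rm(i)} For $r>0$ and $\lambda\ge0$, we have $E[e^{-\lambda Z_r}]=(1+2\lambda r^2/3)^{-3/2}$.

\noindent{\rm(ii)} The finite-dimensional marginals of $(Z_r)_{r>0}$ are those of $(\wt X_{-r})_{r>0}$.
\end{proposition}

The main theorem concerns the c\`adl\`ag modification of $Z$.

\begin{theorem}\label{t:main}
Enumerate the jump times of $Z$ measurably as $s_1,s_2,\ldots$, and let $\xi_1,\xi_2,\ldots$ be independent of $Z$ and i.i.d.\ with density $(2\pi x^5)^{-1/2}e^{-1/(2x)}$ on $(0,\infty)$. Then
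$$\big(Z_r,|B_r^\bullet|\big)_{r>0}\overset{\rm(d)}{=}\Big(Z_r,\sum_{i:s_i\le r}\xi_i\,(\Delta Z_{s_i})^2\Big)_{r>0}.$$
\end{theorem}

\begin{theorem}\label{t:formulas}
Let $r,\mu,\ell>0$ and $\theta=(2\mu)^{1/4}r$. Then
\begin{align*}
E\big[e^{-\mu|B_r^\bullet|}\big]&=3^{3/2}\cosh\theta\,(\cosh^2\theta+2)^{-3/2},\\
E\big[e^{-\mu|B_r^\bullet|}\,\big|\,Z_r=\ell\big]&=\theta^3\,\frac{\cosh\theta}{\sinh^3\theta}\,
\exp\Big(-\ell\Big(\sqrt{\frac\mu2}\,(3\coth^2\theta-2)-\frac3{2r^2}\Big)\Big).
\end{align*}
\end{theorem}

The proof in \cite{Hull} begins with a second construction of $\pp$, along a nine-dimensional Bessel process. That construction is justified by the decomposition of the Brownian snake at its minimum. The marginals and transition kernels of $Z$ are then computed and matched with those of $X$ conditioned on its extinction time, and volumes are treated with a conditioned super-Brownian motion. The same laws also arise as limits of discrete models, through the peeling process \cite{Peel} or through Krikun's skeleton decomposition \cite{Kri,Men}. To draw conclusions about $\pp$ from these, one needs in addition a convergence theorem for hulls, as in \cite[Section 5]{Hull} or \cite{Bud}.

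We use neither a second construction nor discrete hulls. In the Brownian map, small hulls correspond to the last moments before extinction of a branching process with marked jumps. Since this process has no negative jumps, its last moments do not depend on where it started. Hence, on an interval $(0,\eta)$, the total variation distance between the hull process of $\pp$ and the process announced above tends to $0$ with $\eta$. By scaling, this distance does not depend on $\eta$, so it is zero. The marked branching process is recognized from the single identity \eqref{e:key}, without solving any differential equation. All explicit formulas come at the end, from \eqref{e:joint}.

Several ideas are borrowed. Proposition \ref{p:pair} is a form of \cite[Corollary 4.9]{Hull}, with a shorter proof. The combination of local coupling and scale invariance, and the stopping time in Corollary \ref{c:germ}, appear in \cite[Section 3]{Hull}, where they serve to compare metric spaces. Subsection \ref{s:formulas} adds the volume to an occupation-time computation made for $\wt X$ in \cite[subsection 4.1]{Hull}. The description of boundary lengths in the Brownian map by exit measures is well known: see Miller and Sheffield \cite{MS} and Le Gall \cite{Disks,Stars}. By much deeper arguments, \cite[Section 11]{Disks} shows that the jumps correspond to independent Brownian disks. The statement of Lemma \ref{l:approx} is also known (see \cite{Disks} and \cite[subsection 2.3]{LGMD}).

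None of the results just listed is assumed here. What we assume is stated in Section 2: standard facts about branching processes and the Brownian snake, and basic properties of the Brownian map and plane, none of which relies on \cite{Hull}. We do not recover the second construction of $\pp$, which has other uses, and we do not revisit the application to quadrangulations. Section 3 treats hulls in the Brownian map, and Section 4 proves the four statements above.

\section{Preliminaries}

\subsection{A branching process with marked jumps}\label{s:csbp}

Set $\kappa(\rd y)=\sqrt{3/(2\pi)}\,y^{-5/2}\rd y$ on $(0,\infty)$, so that $\psi(u)=\int(e^{-uy}-1+uy)\,\kappa(\rd y)$. Under $P_x$, the process $X$ starts from $x$. It is the Lamperti time change of the centered stable process with L\'evy measure $\kappa$ (see \cite[Chapter 12]{Kyp}). Thus it is a purely discontinuous martingale, whose jump measure has compensator $X_{t-}\rd t\,\kappa(\rd y)$. It is absorbed at $0$, without jumping, at a time $T$ such that
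\begin{equation}\label{e:T}
P_x(T\le t)=e^{-3x/(2t^2)}.
\end{equation}
For $c>0$, the process $(c^2X_{t/c})_{t\ge0}$ has law $P_{c^2x}$.

Attach to the jump times $t_i$ of $X$ independent marks $\xi_i$, distributed as in Theorem \ref{t:main}, and put
$$Y_t=\sum_{i:t_i\le t}\xi_i\,(\Delta X_{t_i})^2 .$$
Multiplying the density of a mark $\xi$ by $x$ gives the density of the Brownian hitting time of $1$, so that $E[\xi e^{-\beta\xi}]=e^{-\sqrt{2\beta}}$. In particular $E[\xi]=1$ and $Y$ is finite. By integration, $E[e^{-\beta\xi}]=(1+\sqrt{2\beta})e^{-\sqrt{2\beta}}$. The pair $(X,Y)$ is a time change of a two-dimensional L\'evy process, and is strong Markov.

For $\mu,u\ge0$, with $\alpha=\sqrt{2\mu}$, define
\begin{align}
\psi_\mu(u)&=\int\big(E[e^{-uy-\mu\xi y^2}]-1+uy\big)\kappa(\rd y)
=\int\big((1+\alpha y)e^{-(u+\alpha)y}-1+uy\big)\kappa(\rd y)\nonumber\\
&=\psi(u+\alpha)-\alpha\psi'(u+\alpha)=\sqrt{8/3}\,\Big(u-\frac\alpha2\Big)\sqrt{u+\alpha}.\label{e:psimu}
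\end{align}
Then $\psi_\mu(u)^2=\frac83u^3-4\mu u+\frac23\alpha^3$, and therefore
\begin{equation}\label{e:key}
\psi_\mu(u)\,\psi_\mu'(u)=4u^2-2\mu .
\end{equation}

\begin{lemma}\label{l:csbp}
Let $\lambda,\mu\ge0$, and let $v$ solve $v'=-\psi_\mu(v)$ with $v(0)=\lambda$. Then $v$ is defined and nonnegative on $\R_+$, it satisfies $v''=4v^2-2\mu$, and
$$E_x\big[e^{-\lambda X_t-\mu Y_t}\big]=e^{-xv(t)},\qquad x,t\ge0.$$
\end{lemma}

\begin{proof}
By \eqref{e:psimu}, $v$ stays between $\lambda$ and $\alpha/2$. The second-order equation follows from \eqref{e:key}. By It\^o's formula and the definition of $\psi_\mu$, the bounded process $M_s=\exp(-v(t-s)X_s-\mu Y_s)$, $0\le s\le t$, has drift
$$M_sX_s\big(v'(t-s)+\psi_\mu(v(t-s))\big)\,\rd s=0.$$
So it is a martingale, and $E_x[M_t]=M_0$.
\end{proof}

We now reverse time. Having no negative jumps, $X$ visits every level below its starting point. To construct $\wt X$, take for each $n\ge1$ an independent copy of $X$ run from $n$ until it hits $n-1$. Put these copies end to end, in decreasing order of $n$, so that the last one ends at time $0$. By \eqref{e:T}, they cover $(-\infty,0]$. By the strong Markov property, $\wt X$ has law $P_x$ after its first passage at $x$, for every $x>0$. Mark the jump times $\tilde t_i$ of $\wt X$ as above, and define the c\`adl\`ag processes
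\begin{align}
\wt\hh_r&=\Big(\wt X_{(-r)-},\sum_{i:\tilde t_i\ge-r}\xi_i\,(\Delta\wt X_{\tilde t_i})^2\Big),&&r>0,\nonumber\\
\rr_r&=\big(X_{(T-r)-},\,Y_T-Y_{(T-r)-}\big),&&0<r<T.\label{e:R}
\end{align}
The construction has the following immediate consequence.
\begin{itemize}
\item[(R)] For every $x>0$, the pair $(X,Y)$ under $P_x$ can be coupled with $\wt\hh$ so that $\rr=\wt\hh$ on $(0,T)$.
\end{itemize}
Letting $x\to\infty$ and using the scaling property of $X$, we see that the law of $\wt\hh$ is invariant under the maps
\begin{equation}\label{e:scaling}
(z_r,y_r)_r\longmapsto(c^2z_{r/c},\,c^4y_{r/c})_r,\qquad c>0.
\end{equation}
In particular $\wt\hh$ has no fixed time of discontinuity, since the set of such times is countable and scale invariant.

\subsection{The Brownian snake}

Our reference is \cite{LGZ}. Let $\N_x$ be the excursion measure of the one-dimensional Brownian snake $(W_s)_{0\le s\le\sigma}$ from $x$. The lifetime process $(\zeta_s)$ follows It\^o's measure, normalized by $\N_x(\sup\zeta>\ve)=1/(2\ve)$. Given $\zeta$, each $W_s$ is a Brownian path from $x$ with duration $\zeta_s$. We write $\wh W_s$ for its endpoint and $\min W_s$ for its minimum, and we set $W_*=\min_s\wh W_s$ and $W^*=\max_s\wh W_s$. For $a>0$,
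\begin{equation}\label{e:hit}
\N_x(W_*\le x-a)=\N_x(W^*\ge x+a)=\frac3{2a^2}
\end{equation}
\cite[Section VI.1]{LGZ}. The value $W_*$ is attained at a unique time $s_*$ \cite[Proposition 2.5]{LGW}.

Let $I\ne\R$ be an open interval containing $x$, and let $\tau_s\in[0,\zeta_s]\cup\{\infty\}$ be the exit time of $W_s$ from $I$. The exit measure $\z^I$ is the measure on $\partial I$ given $\N_x$ a.e.\ by
\begin{equation}\label{e:exit}
\langle\z^I,g\rangle=\lim_{\ve\downarrow0}\frac1\ve\int_0^\sigma g(W_s(\tau_s))\,\ind{\{\tau_s<\zeta_s<\tau_s+\ve\}}\,\rd s
\end{equation}
\cite[Chapter V]{LGZ}. For $y<x$, let $\z_y$ be the total mass of $\z^{(y,\infty)}$, and let
$$\y_y=\int_0^\sigma\ind{\{\min W_s>y\}}\,\rd s .$$
We will use two classical tools.

\medskip\noindent{\bf Dynkin's equation.} Let $I=(0,b)$ with $b<\infty$. Let $G$ be the Green operator of Brownian motion in $I$, whose kernel is $2(x\wedge y)(1-(x\vee y)/b)$. Given a bounded measurable function $f\ge0$ and an affine function $g\ge0$ on $[0,b]$, set
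$$F_{f,g}=\langle\z^I,g\rangle+\int_0^\sigma f(\wh W_s)\,\ind{\{\tau_s=\infty\}}\,\rd s .$$
Then $u(x)=\N_x(1-e^{-F_{f,g}})$ satisfies
\begin{equation}\label{e:dynkin}
u+2\,G(u^2)=g+Gf\qquad\text{on }I.
\end{equation}
This is the log-Laplace equation for the exit and occupation measures of super-Brownian motion \cite{Dyn}, with branching mechanism $2u^2$. See \cite[Chapters IV and V]{LGZ} for the translation into the language of the snake.

\medskip\noindent{\bf The special Markov property} \cite[Section 2]{LG95}. Work under $\N_0$, with $I=(-a,\infty)$ and $a>0$. On each component of $\{s:\tau_s<\zeta_s\}$, the paths $W_s$ agree until they hit $-a$, and deleting this common part leaves a snake excursion $\omega^i$ from $-a$. Let $\mathcal E_a$ be the completed $\sigma$-field generated by the snake with these time intervals removed. It increases with $a$, and $\z_{-a}$ and $\y_{-a}$ are $\mathcal E_a$-measurable. Given $\mathcal E_a$, the point measure $\sum_i\delta_{\omega^i}$ is Poisson with intensity $\z_{-a}\,\N_{-a}$.

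\subsection{The Brownian map and the Brownian plane}\label{s:map}

Under $\N_0$, the snake codes a compact length space $(\bm,D)$, the Brownian map, together with a continuous surjection $\bp:[0,\sigma]\to\bm$ (see \cite[subsection 2.2]{Plane}). The volume measure is the image of Lebesgue measure under $\bp$. We put $x_0=\bp(0)$ and $x_*=\bp(s_*)$, and we root $\bm$ at $x_*$. The Brownian plane is defined in \cite{Plane} in a similar way as a quotient of $\R$, and its volume measure is again the image of Lebesgue measure.

For a rooted measured space $E$, let $c\cdot E$ be the space obtained by multiplying distances by $c$ and volumes by $c^4$. Given $\sigma=\ell$, the space $\bm$ is distributed as $\ell^{1/4}\cdot\bm_1$, where $\bm_1$ is the Brownian map of unit volume. We need only the following properties.

\begin{itemize}
\item[(M1)] We have $D(x_*,\bp(s))=\wh W_s-W_*$. The ancestral line of $s$ projects to a path from $x_0$ to $\bp(s)$, along which the distance from $x_*$ is $W_s(t)-W_*$, $0\le t\le\zeta_s$. Every path from $x_0$ to $\bp(s)$ comes within distance $\min W_s-W_*$ of $x_*$. This is the cactus bound \cite[Proposition 3.1]{Geo}.
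\item[(M2)] The space $\pp$ is a boundedly compact length space homeomorphic to $\R^2$, and $c\cdot\pp$ has the same law as $\pp$ for every $c>0$ \cite{Plane}. In particular, $\pp\setminus B_r$ has exactly one unbounded component, and $B^\bullet_r$ is bounded.
\item[(M3)] For every $\delta>0$ there is $c_0>0$ with the following property. For every $c\ge c_0$, one can couple $c\cdot\bm_1$ and $\pp$ so that, with probability at least $1-\delta$, their closed unit balls are related by an isometry preserving root and volume.
\end{itemize}

Property (M3) is \cite[Proposition 4]{Plane}, up to two points. First, the map is rooted at $x_0$ there. By re-rooting invariance, this gives the same rooted measured space in law (\cite[Theorem 8.1]{Geo}, stated with measures in \cite[Proposition 4]{Haus}). Second, the statement in \cite{Plane} does not mention volume, but the isometry constructed there preserves it. Indeed, view the time interval of the map as a circle. On the coupling event, all times that project into either ball lie in a common window around $0$ \cite[Lemma 5]{Plane}, and the isometry sends the projection of a time $t$ in one space to the projection of $t$ in the other. The coupling is used in this measured form in \cite{Wen}.

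\section{Hulls in the Brownian map}

\subsection{Exit measures and volumes}

\begin{proposition}\label{p:pair}
Under $\N_0$, the process $(\z_{-t},\y_{-t})_{t>0}$ is Markov, with the transition kernels of $(X,Y)$.
\end{proposition}

The infinite mass of $\N_0$ causes no difficulty. After any time $a>0$, the process is constant outside the event $\{W_*\le-a\}$, which has finite measure.

\begin{proof}
Let $\lambda,\mu,v$ be as in Lemma \ref{l:csbp}. We first show that
\begin{equation}\label{e:uv}
\N_x\big(1-e^{-\lambda\z_0-\mu\y_0}\big)=v(x),\qquad x>0.
\end{equation}
Take $b>x$ and apply \eqref{e:dynkin} with $f=\mu$, $g(0)=\lambda$ and $g(b)=v(b)$. The resulting function $u$ is bounded, solves $u''=4u^2-2\mu$, and has the same boundary values as $v$. Hence $(u-v)''=4(u+v)(u-v)$. The function $(u-v)^2$ is therefore convex, and it vanishes at $0$ and $b$, so $u=v$ on $[0,b]$. On $\{W^*<b\}$ we have $F_{f,g}=\lambda\z_0+\mu\y_0$. By \eqref{e:hit}, the two sides of \eqref{e:uv} differ by at most $\frac32(b-x)^{-2}$, and we let $b\to\infty$.

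Now let $a,t>0$, and let $\omega^i$ be the excursions outside $(-a,\infty)$. Then
$$\z_{-a-t}=\sum_i\z_{-a-t}(\omega^i),\qquad\y_{-a-t}-\y_{-a}=\sum_i\y_{-a-t}(\omega^i).$$
The first equality follows from \eqref{e:exit}, since only finitely many $\omega^i$ reach $-a-t$. The second holds because $\{s:\wh W_s=-a\}$ is Lebesgue-null. The special Markov property and \eqref{e:uv} give
$$\N_0\big(e^{-\lambda\z_{-a-t}-\mu(\y_{-a-t}-\y_{-a})}\,\big|\,\mathcal E_a\big)=e^{-\z_{-a}v(t)},$$
which is the kernel found in Lemma \ref{l:csbp}.
\end{proof}

Under $\N_0$, we now write $(X_t,Y_t)_{t>0}$ for the c\`adl\`ag modification of $(\z_{-t},\y_{-t})_{t>0}$. We let $T$ be the extinction time of $X$, and define $\rr$ by \eqref{e:R}. Then, $\N_0$ a.e.,
\begin{equation}\label{e:dict}
T=-W_*,\qquad Y_{t-}=\y_{-t}\ \text{ for all }t>0,\qquad Y_{T-}=Y_T=\sigma.
\end{equation}
Indeed, $\{\z_{-t}>0\}\subset\{W_*\le-t\}$, and both events have measure $3/(2t^2)$. To see this for the first event, take $\mu=0$ in \eqref{e:uv}, so that $v(t)=(\lambda^{-1/2}+\sqrt{2/3}\,t)^{-2}$, and let $\lambda\to\infty$. The other assertions hold because $t\mapsto\y_{-t}$ is left-continuous and equal to $\sigma$ for $t>-W_*$, and because $Y$ jumps only when $X$ does.

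\begin{lemma}\label{l:approx}
Let $x>0$ and $A_\ve=\int_0^\sigma\ind{\{\min W_s>0,\ \wh W_s\le\ve\}}\,\rd s$. Then $\ve^{-2}A_\ve\to\z_0$ as $\ve\downarrow0$, $\N_x$ a.e.
\end{lemma}

\begin{proof}
In \eqref{e:dynkin}, replace $(f,g)$ by $(qf,qg)$ with $q>0$. Call the resulting function $u_q$, and set $h=g+Gf$. Since $0\le u_q\le qh$, we get $u_q=qh-2q^2G(h^2)+o(q^2)$ as $q\downarrow0$. By monotone convergence, $\N_x(F_{f,g})=h(x)$ and
$$\N_x\big(F_{f,g}^2\big)=4\,G(h^2)(x).$$
Both sides of the last identity are finite quadratic forms in $(f,g)$, so it remains true for signed $f$ and $g$.

Take $b>x\vee\ve$, $f=-\ve^{-2}\ind{(0,\ve]}$ and $g(y)=1-y/b$. Then $h(y)=((1-y/\ve)^+)^2$, because this $C^1$ function solves $\frac12h''=-f$ and has the boundary values of $g$. On $\{W^*<b\}$ we have $F_{f,g}=\z_0-\ve^{-2}A_\ve$. Bounding the Green kernel by $2y$ and letting $b\to\infty$, we obtain
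$$\N_x\big((\z_0-\ve^{-2}A_\ve)^2\big)\le4\int_0^\ve2y\,\rd y=4\ve^2 .$$
This is summable along $\ve=1/n$, which gives a.e.\ convergence along that sequence. The full limit follows because $A_\ve$ is monotone in $\ve$.
\end{proof}

\subsection{The hull process at small radii}

By (M1) and \eqref{e:dict}, $D(x_*,x_0)=T$. For $0<r<T$, let $B_r$ be the closed ball of radius $r$ around $x_*$ in $\bm$. The hull $B_r^\bullet$ is the complement of the component of $\bm\setminus B_r$ that contains $x_0$. Components of open sets in a length space are path-connected, so (M1) gives
\begin{equation}\label{e:hull}
\bp(s)\in B^\bullet_r\iff\min W_s\le W_*+r=-(T-r).
\end{equation}

The next definition applies to both $\bm$ and $\pp$. It asks for \eqref{e:length} only at almost every radius, which spares us any study of the snake at the random level $W_*+r$.

\begin{definition}\label{d:process}
The hull process exists on $(0,\eta)$ if hulls are defined for all $r<\eta$ and there is a c\`adl\`ag function $\hh=(Z,V)$ on $(0,\eta)$ such that $V_r=|B_r^\bullet|$ for every $r$, and \eqref{e:length} holds for Lebesgue-almost every $r$.
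\end{definition}

Such a function is unique, and we denote it by $\hh^\bm$ or $\hh^\pp$. If a process does not exist on $(0,\eta)$, we declare its restriction to $(0,\eta)$ to be a cemetery point. We write $d_\eta(\hh,\hh')$ for the total variation distance between the laws of the restrictions of $\hh$ and $\hh'$ to $(0,\eta)$.

\begin{proposition}\label{p:map}
$\N_0$ a.e., the process $\hh^\bm$ exists on $(0,T)$ and equals $\rr$. Moreover, the diameter of $B_r^\bullet$ tends to $0$ as $r\downarrow0$.
\end{proposition}

\begin{proof}
Write $t=T-r$. By \eqref{e:hull} and \eqref{e:dict}, we have $|B^\bullet_r|=\sigma-\y_{-t}=Y_T-Y_{t-}$, and
$$|B_{r+\ve}\setminus B_r^\bullet|=\int_0^\sigma\ind{\{\min W_s>-t,\ \wh W_s\le-t+\ve\}}\,\rd s .$$
For each fixed $t>0$, Lemma \ref{l:approx} shows that the right-hand side divided by $\ve^2$ converges $\N_0$ a.e.\ to $X_t$. By Fubini's theorem, $\N_0$ a.e.\ this holds for almost every $t$, hence for almost every $r\in(0,T)$. Since $X_t=X_{t-}$ outside a countable set, the first assertion follows.

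As $r\downarrow0$, the compact sets $\{s:\min W_s\le W_*+r\}$ decrease to $\{s:\min W_s=W_*\}$. This last set is $\{s_*\}$. Indeed, if $W_s(t)=W_*$ for some $t<\zeta_s$, then the restriction of $W_s$ to $[0,t]$ is a value of the snake both before and after time $s$, contradicting the uniqueness of $s_*$. The second assertion now follows from \eqref{e:hull} and the continuity of $\bp$.
\end{proof}

\begin{corollary}\label{c:germ}
Consider $\hh^\bm$ under the probability measure $\Q=\N_0(\cdot\mid\sigma>1)$. Then $d_\eta(\hh^\bm,\wt\hh)\to0$ as $\eta\downarrow0$.
\end{corollary}

\begin{proof}
Fix $a>0$ and let $S=\inf\{t\ge a:Y_t>1\}$. By \eqref{e:dict},
$$\{\sigma>1,\ T>a\}=\{S<\infty,\ X_S>0\},$$
and this event is determined at time $S$. Apply the strong Markov property of $(X,Y)$. Under $\Q(\cdot\mid T>a)$ and given $X_S$, the process $(X_{S+t},Y_{S+t}-Y_S)_{t\ge0}$ has law $P_{X_S}$. By (R) and Proposition \ref{p:map}, we can couple $\hh^\bm$ with $\wt\hh$ so that they agree on $(0,T-S)$ whenever $T>a$. Then \eqref{e:T} gives
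$$d_\eta(\hh^\bm,\wt\hh)\le\Q(T\le a)+\Q\big(e^{-3X_S/(2\eta^2)}\,\ind{\{T>a\}}\big).$$
Let $\eta\downarrow0$, and then $a\downarrow0$.
\end{proof}

\section{Hulls in the Brownian plane}

\subsection{The process of boundary lengths and volumes}

\begin{proof}[Proof of Proposition \ref{p:length}, Proposition \ref{p:law} (ii) and Theorem \ref{t:main}]
Fix $\delta>0$, take $c_0$ as in (M3), and put $R=1/c_0$. Under $\Q$, the law of $\bm$ is a mixture of the laws of $c\cdot\bm_1$ with $c>1$. By (M3) and the scale invariance of $\pp$, we can couple $\bm$ and $\pp$ so that, with probability at least $1-\delta$, there is an isometry $\phi$ between their balls $B_R$ preserving root and volume.

Let $K_\eta$ be the event that, in both spaces, $B_\eta^\bullet$ is defined and contained in $B_{R/2}$. Its probability tends to $1$ as $\eta\downarrow0$, by Proposition \ref{p:map} for $\bm$ and by (M2) for $\pp$.

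Suppose that $\phi$ exists and $K_\eta$ holds, and let $r<\eta$. The set $\Sigma$ of points at distance $R$ from the root is nonempty in $\pp$, hence also in $\bm$. In either space, the complement of $B^\bullet_r$ is the path component of the complement of $B_r$ that contains $\Sigma$. Stopping paths at their first visit to $\Sigma$, we get
$$B_R\setminus B_r^\bullet=\{x\in B_R:\ x\text{ is joined to $\Sigma$ by a path in }B_R\setminus B_r\}.$$
So $\phi$ matches the hulls of radius $r$, and also the sets $B_{r+\ve}\setminus B_r^\bullet$ for $\ve\le R/2$. It follows that $\hh^\pp$ exists on $(0,\eta)$ and agrees there with $\hh^\bm$. Therefore $\limsup_{\eta\downarrow0}d_\eta(\hh^\pp,\hh^\bm)\le\delta$. Since $\delta$ is arbitrary, Corollary \ref{c:germ} yields
$$\lim_{\eta\downarrow0}d_\eta(\hh^\pp,\wt\hh)=0 .$$

Replacing $\pp$ by $c\cdot\pp$ transforms its hull process by \eqref{e:scaling}. The laws of both $\hh^\pp$ and $\wt\hh$ are thus invariant under \eqref{e:scaling}, so $d_\eta(\hh^\pp,\wt\hh)$ does not depend on $\eta$. It is therefore zero for every $\eta$. In other words, $\hh^\pp=(Z,V)$ exists a.s.\ on $(0,\infty)$, and
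\begin{equation}\label{e:main}
\big(Z_r,|B_r^\bullet|\big)_{r>0}\overset{\rm(d)}{=}\big(\wt\hh_r\big)_{r>0}.
\end{equation}

By Fubini's theorem, the probability that \eqref{e:length} holds at radius $r$, with this c\`adl\`ag process $Z$, equals $1$ for almost every $r$. By scaling it does not depend on $r$, so it equals $1$ for every $r$. Since $\wt X$ is positive on $(-\infty,0)$ and has no fixed time of discontinuity, Proposition \ref{p:length} and Proposition \ref{p:law} (ii) follow from \eqref{e:main}. Finally, by the definition of $\wt\hh$, \eqref{e:main} gives Theorem \ref{t:main}.
\end{proof}

\subsection{The law at a fixed radius}\label{s:formulas}

\begin{proof}[Proof of Proposition \ref{p:law} (i) and Theorem \ref{t:formulas}]
For $\mu>0$, keep the notation $\alpha=\sqrt{2\mu}$ and $\theta=\sqrt\alpha\,r$, and set $w(r)=\frac\alpha2(3\coth^2\theta-2)$. Then $w+\alpha=\frac{3\alpha}2\coth^2\theta$ and $w-\frac\alpha2=\frac{3\alpha}2\sinh^{-2}\theta$, so \eqref{e:psimu} gives
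\begin{equation}\label{e:w}
\psi_\mu(w(r))=3\alpha^{3/2}\,\frac{\cosh\theta}{\sinh^3\theta}=-w'(r).
\end{equation}
For $\mu=0$, set $w(r)=3/(2r^2)$, so that $\psi_0(w(r))=3/r^3=-w'(r)$. We claim that, for all $\lambda,\mu\ge0$ and $r>0$,
\begin{equation}\label{e:joint}
E\big[e^{-\lambda Z_r-\mu|B_r^\bullet|}\big]=\frac{\psi_\mu(w(r))}{\psi(\lambda+w(r))}.
\end{equation}

Apply Lemma \ref{l:csbp} with $v=w(s+\cdot)$ and let $s\downarrow0$. Since $w(0+)=\infty$, we get $E_x[e^{-\mu Y_T};T\le r]=e^{-xw(r)}$. Hence, for $x>0$,
$$E_x\big[e^{-\mu Y_T};\,T\in\rd r\big]=x\,\psi_\mu(w(r))\,e^{-xw(r)}\,\rd r .$$
Also, for $q>0$, the process $e^{-qX_t}-\psi(q)\int_0^tX_se^{-qX_s}\rd s$ is a martingale, so that
$$\int_0^\infty E_x\big[X_te^{-qX_t}\big]\,\rd t=\frac{1-e^{-qx}}{\psi(q)} .$$
Let $\varphi\ge0$ be continuous with compact support in $(0,\infty)$. We substitute $t=T-r$, apply the Markov property at time $t$, and use the last two displays:
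\begin{align*}
E_x\Big[\int_0^T\varphi(r)\,e^{-\lambda X_{T-r}-\mu(Y_T-Y_{T-r})}\rd r\Big]
&=\int_0^\infty E_x\Big[\ind{\{X_t>0\}}\,e^{-\lambda X_t}\,E_{X_t}\big[\varphi(T)e^{-\mu Y_T}\big]\Big]\rd t\\
&=\int_0^\infty\varphi(r)\,\psi_\mu(w(r))\,\frac{1-e^{-x(\lambda+w(r))}}{\psi(\lambda+w(r))}\,\rd r .
\end{align*}
Let $x\to\infty$. By (R), \eqref{e:T} and \eqref{e:main}, we obtain \eqref{e:joint} for almost every $r$. Both sides are right-continuous in $r$, which proves the claim.

Taking $\mu=0$ in \eqref{e:joint} gives Proposition \ref{p:law} (i). Taking $\lambda=0$ and using \eqref{e:w} gives
$$E\big[e^{-\mu|B_r^\bullet|}\big]=\frac{3^{3/2}\cosh\theta}{\sinh^3\theta\,(3\coth^2\theta-2)^{3/2}}=\frac{3^{3/2}\cosh\theta}{(\cosh^2\theta+2)^{3/2}} .$$
Finally, $1/\psi(q)=\int_0^\infty e^{-q\ell}\sqrt{3\ell/(2\pi)}\,\rd\ell$, so inverting \eqref{e:joint} in $\lambda$ yields
$$E\big[e^{-\mu|B_r^\bullet|};\,Z_r\in\rd\ell\big]=\psi_\mu(w(r))\,e^{-\ell w(r)}\sqrt{\frac{3\ell}{2\pi}}\,\rd\ell .$$
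Dividing by the same expression for $\mu=0$, we find
$$E\big[e^{-\mu|B_r^\bullet|}\,\big|\,Z_r=\ell\big]=\frac{r^3}3\,\psi_\mu(w(r))\,\exp\Big(-\ell\Big(w(r)-\frac3{2r^2}\Big)\Big).$$
By \eqref{e:w}, this is the second formula of Theorem \ref{t:formulas}.
\end{proof}

\end{document}
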